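# A short proof of stability for the Hilton–Milner–Frankl theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wen and Lv proved a stability theorem and a removal theorem for non-trivial $t$-intersecting families of $k$-subsets of $[n]$, assuming $k\ge(1+\eta)t$ and $n\ge Ctk\log k$. We give a short elementary proof of both. It uses neither the spread lemma nor spread approximation, and it quotes only the Kruskal–Katona theorem and the basic properties of shifting. The proof also removes the factor $\log k$ and the hypothesis $k\ge(1+\eta)t$, and gives an explicit constant. In a separate final section we use the same lemmas to reprove their exact classification and to extend it to $n\ge 1000\,tk$.

## 1. Introduction

Throughout, $t\ge1$, $k\ge t+2$ and $d=k-t$. A family of sets is *$t$-intersecting* if any two members, not necessarily distinct, share at least $t$ points. It is *non-trivial* if no $t$-set lies in all its members. Let
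$$\mathcal A=\Big\{F\in\tbinom{[n]}k:\ |F\cap[t+2]|\ge t+1\Big\}.$$
For disjoint sets $X,P,I\subseteq[n]$ with $|X|=t$, $|P|=d$ and $I\neq\emptyset$, let $\mathcal K(X,P,I)$ consist of

- all $k$-sets that contain $X$ and either meet $P$ or contain $I$, and
- the sets $(X\setminus\{x\})\cup P\cup\{y\}$ with $x\in X$ and $y\in I$.

These families are $t$-intersecting. We write $\mathcal H$ for the family with $|I|=1$ and $\mathcal K$ for the family with $|I|=2$. A *copy* of a family is its image under a permutation of $[n]$. Put
$$M=\binom{n-t}{d}-\binom{n-k}{d}.$$
This is the number of $k$-sets that contain $X$ and meet $P$, so $M<|\mathcal K|$.

### Previous results

Hilton and Milner [9] for $t=1$, and Frankl [4] in general, proved that for large $n$ the largest non-trivial $t$-intersecting family is $\mathcal A$ or $\mathcal H$. Ahlswede and Khachatrian [1] solved the problem for all $n$. The next largest families were determined for $t=1$ in [8, 12, 15]. For general $t$ and large $n$ they were determined by Cao, Lv and Wang [2]; see also Frankl [6]. The main result of Wen and Lv is the following.

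**Theorem A** ([17, Theorems 1.4 and 1.5]). *For $\eta,\theta\in(0,1)$ there is $C=C(\eta,\theta)$ with the following property. Let $k\ge(1+\eta)t$ and $n\ge Ctk\log_2k$. Let $\mathcal F\subseteq\binom{[n]}k$ be a non-trivial $t$-intersecting family contained in no copy of $\mathcal A$ or $\mathcal H$. Then:*

1. *$|\mathcal F|\le(1+\theta)|\mathcal K|$.*
2. *If $|\mathcal F|\ge(1-\theta)|\mathcal K|$, then $|\mathcal F\setminus\mathcal K'|\le2\theta|\mathcal K|$ for some copy $\mathcal K'$ of $\mathcal K$.*

The only proof we know of is the one in [17]. It uses the spread lemma, a spread approximation theorem, estimates for $t$-covers, and three structural lemmas that track minimal $t$-covers through a peeling procedure. It ends with a case analysis of how that procedure terminates.

### What is new

We give a short proof of a stronger statement.

**Theorem 1.** *Let $0<\varepsilon\le1$ and $n\ge1000\,tk/\varepsilon^2$. Let $\mathcal F\subseteq\binom{[n]}k$ be a non-trivial $t$-intersecting family contained in no copy of $\mathcal A$ or $\mathcal H$. Then $|\mathcal F\setminus\mathcal K'|\le\varepsilon M$ for some copy $\mathcal K'$ of $\mathcal K$.*

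Taking $\varepsilon=\theta$ gives both parts of Theorem A with $C=1000/\theta^2$. The logarithm, the parameter $\eta$ and the lower bound on $|\mathcal F|$ are not needed.

The proof reduces everything to finding one $t$-set that lies in all but a few members of $\mathcal F$.

- When $k/t$ is large, a shifting argument finds such a set (Lemma 4). This is the main new step, and it replaces spread approximation.
- When $k/t$ is bounded, $n$ is a large multiple of $k^2$. The basic peeling count of Kupavskii and Zakharov [16] then suffices, with no structural analysis of its intermediate stages. We prove it in full (Lemma 5).
- Given the $t$-set, two suitable $(d+1)$-sets determine $\mathcal K'$ (Lemma 6). This streamlines the last step of the proof in [17].

The idea of carrying a local stability statement along a sequence of compressions appears in Keevash and Long [11]. Frankl and Wang [7] combine shifting with the Kruskal–Katona theorem to study maximum degrees. The estimate for shifted families inside Lemma 4 comes from Frankl [3].

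Sections 2–4 contain the whole proof of Theorem 1. Section 5 is not needed for it, and proves the following exact result.

**Theorem 2.** *Suppose that*
$$\text{(a)}\quad n\ge t+6\max\{(t+2)^2,\,kd\}\qquad\text{or}\qquad\text{(b)}\quad n\ge1000\,tk.$$
*Then every non-trivial $t$-intersecting family $\mathcal F\subseteq\binom{[n]}k$ with $|\mathcal F|\ge M$ is contained in a copy of $\mathcal A$ or in some $\mathcal K(X,P,I)$.*

For maximal families and $k\ge t+4\ge6$, case (a) is the classification in [17, Theorem 1.7]. The family called $\mathcal L(n,k,t,k-t)$ there is $\mathcal K(X,P,I)$ with $|I|=n-k$, and it contains $\mathcal K(X,P,I')$ whenever $|I'|>d$. Case (b) appears to be new for $t\ge2$. It answers [17, Problem 2] for $k\ge t+4$.

## 2. Notation and tools

From now on $n\ge2k$, and $\mathcal F\subseteq\binom{[n]}k$ is $t$-intersecting. For a family $\mathcal G$ and a set $S$, let $\mathcal G[S]$ be the family of members of $\mathcal G$ that contain $S$. The *maximum $t$-degree* and the *$t$-diversity* of $\mathcal F$ are
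$$\Delta(\mathcal F)=\max_{|X|=t}|\mathcal F[X]|,\qquad \gamma(\mathcal F)=|\mathcal F|-\Delta(\mathcal F).$$
Put
$$N=n-t,\qquad p=\frac dN\le\frac kn,\qquad D_j=\binom{N-j}{d-j},\qquad M_r=\binom Nd-\binom{N-r}d,$$
where a binomial coefficient with negative lower entry is $0$. Thus $D_j$ counts the $k$-sets that contain a given $(t+j)$-set. Likewise, $M_r$ counts the $k$-sets that contain a given $t$-set and meet a given $r$-set disjoint from it. In particular $M=M_d$. We have
$$D_{j+1}\le pD_j,\qquad M_r\le rD_1,\qquad D_1\le\Big(\frac1d+p\Big)M.\tag{1}$$
The first two inequalities are immediate. For the third, note that $\binom{N-d}{d}\le(1-p)^dD_0\le D_0/(1+pd)$. Since $D_1=pD_0$, this gives $M\ge dD_1/(1+pd)$.

We quote two classical facts.

**The Kruskal–Katona theorem** [10, 13]. Let $1\le a\le b\le m$ be integers. If a family consists of at least $\binom mb$ sets of size $b$, then its members contain at least $\binom ma$ distinct $a$-sets.

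**Shifting** (see [5]). For $i<j$, the shift $S_{ij}$ replaces each $F\in\mathcal F$ with $j\in F$ and $i\notin F$ by $(F\setminus\{j\})\cup\{i\}$, unless that set is already in $\mathcal F$. Shifts preserve the size of the family and the $t$-intersecting property. Finitely many shifts turn $\mathcal F$ into a *shifted* family. This is a family that, together with $\{x_1<\dots<x_k\}$, contains every $\{y_1<\dots<y_k\}$ with $y_i\le x_i$ for all $i$.

## 3. Two bounds on the diversity

First we show that a moderately large degree forces small diversity.

**Lemma 3.** *Let $t<r\le k$. If $\Delta(\mathcal F)>M_r$, then $\gamma(\mathcal F)\le D_{r-t}$.*

*Proof.* Let $X$ be a $t$-set of maximum degree, and let $V=[n]\setminus X$. Fix $T\subsetneq X$ and put $\ell=k-|T|$. We claim that at most $\binom{N-r}{\ell-r}$ members $G\in\mathcal F$ satisfy $G\cap X=T$.

Suppose there are more. The corresponding sets $V\setminus G$ are distinct and have size $N-\ell\ge d$. Together they contain at least $\binom{N-r}d$ sets of size $d$. For $r\le\ell$ this is the Kruskal–Katona theorem, because $\binom{N-r}{\ell-r}=\binom{N-r}{N-\ell}$. For $r>\ell$, a single set $V\setminus G$ already contains that many.

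If $B\subseteq V\setminus G$ is such a $d$-set, then $(X\cup B)\cap G=T$, so $X\cup B\notin\mathcal F$. Hence $|\mathcal F[X]|\le M_r$, a contradiction.

Summing the claim over $T$ and using Vandermonde's identity gives $\gamma(\mathcal F)\le\binom{n-r}{k-r}=D_{r-t}$. ∎

**Lemma 4.** *If $n\ge18tk$, then $\gamma(\mathcal F)\le20tD_1$.*

*Proof.* Call a $t$-intersecting family *heavy* if its maximum $t$-degree exceeds $(t+1)D_1$. By (1) and Lemma 3 with $r=t+1$, a heavy family has diversity at most $D_1$. So we may assume that $\mathcal F$ is not heavy. We show that then $|\mathcal F|\le20tD_1$.

Apply shifts one at a time until a shifted family $\mathcal F^*$ is reached. A shift at most doubles $\Delta$, because $S_{ij}(\mathcal G)\subseteq\mathcal G\cup\sigma(\mathcal G)$, where $\sigma$ is the transposition of $i$ and $j$. If some family in the sequence is heavy, the first such family therefore has $\Delta\le2(t+1)D_1$ and $\gamma\le D_1$. In that case $|\mathcal F|\le(2t+3)D_1$, as required.

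Otherwise $\mathcal F^*$ is not heavy. Every member $\{x_1<\dots<x_k\}$ of $\mathcal F^*$ has $x_{t+j}\le t+2j$ for some $0\le j\le d$. If not, $\mathcal F^*$ would contain both
$$[t-1]\cup\{t,t+2,\dots,t+2d\}\quad\text{and}\quad[t-1]\cup\{t+1,t+3,\dots,t+2d+1\},$$
which share only $t-1$ points.

The members with $j=0$ contain $[t]$, so there are at most $(t+1)D_1$ of them. For a given $j\ge1$, the members contain $t+j$ points of $[t+2j]$. Their number is at most
$$\binom{t+2j}{j}D_j\le\Big(\frac{e(t+2j)}j\Big)^jD_j\le(9t)^jp^{j-1}D_1\le\frac{9tD_1}{2^{j-1}}.$$
Hence $|\mathcal F|=|\mathcal F^*|\le(t+1)D_1+18tD_1\le20tD_1$. ∎

The second bound uses two standard observations.

**(O1)** *If $|A|\ge t$ and $|A\cap B|<t$, then some $Q\subseteq A\setminus B$ of size $|A|-t+1$ meets every set that shares $t$ points with $A$.*

To obtain $Q$, delete from $A$ a $(t-1)$-set containing $A\cap B$.

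**(O2)** *An $m$-intersecting family of $(m+1)$-sets without $m$ common points lies inside one $(m+2)$-set.*

To see this, take two distinct members, with intersection $T$ and union $Z$. Any member that does not contain $T$ equals $Z\setminus\{x\}$ for some $x\in T$, and there is such a member. A member $T\cup\{y\}$ shares $m$ points with it only if $y\in Z$.

**Lemma 5.** *If $p\le1/(6k)$ and $\mathcal F$ is contained in no copy of $\mathcal A$, then $\gamma(\mathcal F)\le10k^2D_2$.*

*Proof.* Start with $\mathcal J=\mathcal F$. For $u=d,d-1,\dots,2$ in turn, do the following.

1. As long as possible, replace a member of $\mathcal J$ by a proper subset while keeping $\mathcal J$ $t$-intersecting.
2. Remove from $\mathcal J$ the family $\mathcal R_u$ of its members of size $t+u$.

During round $u$, all members of $\mathcal J$ have size at most $t+u$. At all times, every member of $\mathcal F$ contains a member of $\mathcal J$ or a removed set.

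*The removed sets.* We claim that
$$|\mathcal R_u[B]|\le(u+1)^{t+u-|B|}\qquad\text{whenever }t\le|B|\le t+u.\tag{2}$$
This is clear for $|B|=t+u$, and we use downward induction on $|B|$. Suppose that $B$ is a proper subset of a member of $\mathcal R_u$. At the end of step 1 that member could not be replaced by $B$, so some $A\in\mathcal J$ had $|A\cap B|<t$. By (O1), $\mathcal R_u[B]$ is covered by at most $u+1$ families $\mathcal R_u[B\cup\{x\}]$ with $x\notin B$. This proves (2).

Every member of $\mathcal R_u$ contains a $t$-subset of any fixed member. So (2) gives
$$|\mathcal R_u|\le b_u:=\binom{t+u}{t}(u+1)^u.$$

*The remaining sets.* At the end, the members of $\mathcal J$ have size $t$ or $t+1$. If they all contain a common $t$-set, call it $X$. (If $\mathcal J$ is empty, take any $t$-set.)

Otherwise they all have size $t+1$, and by (O2) they lie inside a $(t+2)$-set $Z$. Since $\mathcal F$ is in no copy of $\mathcal A$, some $G\in\mathcal F$ has $|G\cap Z|\le t$. Choose a $t$-set $X$ with $G\cap Z\subseteq X\subseteq Z$. A member of $\mathcal J$ that does not contain $X$ is one of the $t$ sets $W=Z\setminus\{x\}$ with $x\in X$. Each of these has $|W\cap G|<t$, so $|\mathcal F[W]|\le(d+1)D_2$ by (O1).

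In both cases, counting the members of $\mathcal F$ that do not contain $X$ gives
$$\gamma(\mathcal F)\le t(d+1)D_2+\sum_{u=2}^d|\mathcal R_u|\,D_u.\tag{3}$$
For $2\le u<d$ we have
$$\frac{b_{u+1}D_{u+1}}{b_uD_u}\le(t+u+1)\Big(1+\frac1{u+1}\Big)^{u+1}p\le ekp\le\frac12.\tag{4}$$
So the sum in (3) is at most $2b_2D_2=9(t+1)(t+2)D_2\le9k^2D_2$. Since $t(d+1)\le k^2$, the lemma follows. ∎

## 4. Proof of Theorem 1

Let $\mathcal F$ be non-trivial, and fix a $t$-set $X$ of maximum degree. Call a $(d+1)$-set $Y$ a *witness* if $Y\subseteq G\setminus X$ for some $G\in\mathcal F$. Witnesses exist, because some member does not contain $X$. Since $|G\setminus Y|=t-1$, **every member of $\mathcal F$ meets every witness**.

**Lemma 6.** *If $\mathcal F$ is contained in no copy of $\mathcal H$, then $|\mathcal F[X]\setminus\mathcal K'|\le(2k/n)M$ for some copy $\mathcal K'$ of $\mathcal K$.*

*Proof.* Suppose there is only one witness $Y$. Then every member that does not contain $X$ has the form $(X\setminus\{x\})\cup Y$, and all other members meet $Y$. So $\mathcal F$ lies in a copy of $\mathcal H$, contrary to the hypothesis.

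Take distinct witnesses $Y,Y'$ and points $y\in Y\setminus Y'$ and $y'\in Y'\setminus Y$. Put
$$\mathcal K'=\mathcal K(X,\,Y\setminus\{y\},\,\{y,y'\}).$$
Let $F\in\mathcal F[X]\setminus\mathcal K'$. Then $F$ misses $Y\setminus\{y\}$, so it contains $y$. As $F\notin\mathcal K'$, it does not contain $y'$, so it meets the $d$-set $Q=Y'\setminus\{y'\}$.

Exactly $M$ sets of size $k$ contain $X$ and meet $Q$. By symmetry, each of the $n-k$ points outside $X\cup Q$ lies in the same number of them. Hence $y$ lies in at most $kM/(n-k)\le(2k/n)M$ of them. ∎

*Proof of Theorem 1.* Lemma 6 gives a copy $\mathcal K'$ with
$$|\mathcal F\setminus\mathcal K'|\le\gamma(\mathcal F)+\frac{2k}nM\le\gamma(\mathcal F)+0.002\,\varepsilon M.$$
It remains to show that $\gamma(\mathcal F)\le0.9\,\varepsilon M$.

If $d\ge40t/\varepsilon$, then Lemma 4 and (1) give
$$\gamma(\mathcal F)\le20t\Big(\frac1d+\frac kn\Big)M\le\Big(\frac\varepsilon2+\frac\varepsilon{50}\Big)M.$$

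If $d<40t/\varepsilon$, then $k\le41t/\varepsilon$, so $kp\le k^2/n\le0.041\,\varepsilon$. Now Lemma 5 and (1) give
$$\gamma(\mathcal F)\le10k^2p\Big(\frac1d+p\Big)M=\frac{10k^2(1+pd)}{n-t}M\le\frac{11k^2}nM\le\frac\varepsilon2M.\qquad∎$$

This completes the proof of Theorem 1, and hence of Theorem A.

## 5. The exact classification

*Proof of Theorem 2.* Assume that $\mathcal F$ lies in no copy of $\mathcal A$. Define $X$ and the witnesses as in Section 4, and write $\Delta=\Delta(\mathcal F)$ and $\gamma=\gamma(\mathcal F)$. Let $P$ be the intersection of all witnesses, and put $s=|P|$.

If some $G\in\mathcal F$ has $|G\setminus X|\ge d+2$, then the witnesses inside $G$ have no common point. Therefore:

> $(*)$ If $s\ge1$, every $G\in\mathcal F\setminus\mathcal F[X]$ consists of $t-1$ points of $X$ and a witness. In particular, $P\subseteq G$.

If $s=d+1$, then $\mathcal F$ lies in a copy of $\mathcal H$. If $s=d$, the witnesses are the sets $P\cup\{y\}$ with $y$ in some set $I$, and $\mathcal F\subseteq\mathcal K(X,P,I)$. So we assume $s\le d-1$ and derive a contradiction.

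The hypothesis $|\mathcal F|\ge M$ says that $\gamma\ge M-\Delta$. Put
$$a_i=M_i-M_{i-1}=\binom{N-i}{d-1}.$$
This sequence is non-increasing, and $a_1=D_1$.

### Case (a)

Here $p\le1/(6k)$. Fix a witness $Y$, and for each $y\in Y\setminus P$ fix a witness $Y_y$ that avoids $y$. A member of $\mathcal F[X]$ that misses $P$ contains some $y\in Y\setminus P$ and some point of $Y_y\setminus P$. Hence $\Delta\le M_s+(d+1-s)^2D_2$. Pascal's rule gives $a_i\ge D_1-(i-1)D_2$. Summing over $s<i\le d$, we obtain
$$\gamma\ge(d-s)D_1-\Big(\tfrac12(d-s)(d+s-1)+(d+1-s)^2\Big)D_2.\tag{5}$$

*Suppose $s\ge2$.* The bracket in (5) is at most $3d(d-s)$, so $\gamma\ge(d-s)D_1/2$.

- If $s\ge3$, then $(*)$ gives $\gamma\le tD_2<D_1/6$, a contradiction.
- If $s=2$, then $d\ge3$. Some $F_0\in\mathcal F[X]$ misses $P$, since otherwise $\mathcal F$ lies in the copy of $\mathcal A$ on $X\cup P$. By $(*)$, each member outside $\mathcal F[X]$ contains $t-1$ points of $X$, both points of $P$, and a point of $F_0\setminus X$. Thus $\gamma\le tdD_2<dD_1/6\le(d-2)D_1/2$, a contradiction.

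*Suppose $s\le1$.* Since $D_1\ge(2d+1)D_2$, the right side of (5) is at least its value at $s=1$. We have $(d-1)D_1=(N-1)D_2$, and (a) implies $N\ge(t+2)^2+5kd$. Hence
$$\gamma/D_2\ge N-\tfrac32d^2\ge(t+2)^2+5td+\tfrac72d^2.\tag{6}$$

We compare this with (3), counting $\mathcal R_2$ more carefully as in [14, 17]. Suppose $A\in\mathcal R_2$. No point could be deleted from $A$, so at the end of step 1 some $A'\in\mathcal J$ met $A$ in exactly $t$ points. A member of $\mathcal R_2$ that misses exactly $j$ points of $A\cap A'$ contains at least $j$ points of each of $A\setminus A'$ and $A'\setminus A$. These two sets have size at most $2$, so (2) gives
$$|\mathcal R_2|\le\sum_{j=0}^2\binom tj\binom2j^23^{2-j}=9+12t+\binom t2.$$
By (4) and $N-2\ge6(t+1)(t+3)$, the terms of (3) with $u\ge3$ sum to at most
$$2b_3D_3=128\binom{t+3}3\frac{d-2}{N-2}\,D_2\le4(t+2)(d-2)D_2.$$
Thus (3) yields $\gamma/D_2\le\frac12t^2+\frac92t+5td+8d-7$. The right side of (6) exceeds this by $\binom t2+\frac72d^2-8d+11>0$, a contradiction.

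### Case (b)

If $n\ge7k^2$, then (a) holds. So we may assume $1000tk\le n<7k^2$, which gives $d>100t$. Then $M\ge90tD_1$ by (1), and Lemma 4 gives
$$\Delta\ge M-20tD_1>(t+2)D_1\ge M_{t+2}.$$
Note also that $a_{i+1}\ge(1-2k/n)a_i$ for $1\le i\le d+2$.

We bound $\Delta$ from above by inclusion–exclusion, using that members of $\mathcal F[X]$ meet all witnesses.

- If the union of some two witnesses has at least $d+3$ points, then $\Delta\le2M_{d+1}-M_{d+3}=M+a_{d+1}-a_{d+2}-a_{d+3}$.
- Otherwise the witnesses form a $d$-intersecting family. Since $s<d$, there are at least three of them, and by (O2) they lie inside one $(d+2)$-set. Then $\Delta\le3M_{d+1}-2M_{d+2}=M+a_{d+1}-2a_{d+2}$.

In both cases
$$M-\Delta\ge2a_{d+3}-a_{d+1}\ge a_{d+1}/2.\tag{7}$$
In particular $M_{t+2}<\Delta<M_d$. So there is an $r$ with $t+2\le r\le d-1$ and $M_r<\Delta\le M_{r+1}$. We have
$$\gamma\ge M-\Delta\ge a_{r+2}/2.$$
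For $r=d-1$ this is (7), and for $r\le d-2$ it follows from $M-M_{r+1}\ge a_{r+2}$.

Put $w=r-t-1\ge1$. Then $r+1\le4tw$ and $(1-2k/n)^{4t}\ge1/2$, so
$$\gamma\ge\tfrac12(1-2k/n)^{r+1}D_1\ge4^{-w}D_1.$$
But Lemma 3 gives $\gamma\le D_{w+1}\le p^wD_1<4^{-w}D_1$, a contradiction. ∎

The following corollary answers [17, Problem 2] for $k\ge t+4$.

**Corollary 7.** *Let $k\ge t+4$ and $n\ge1000\,tk$. Let $\mathcal F\subseteq\binom{[n]}k$ be a non-trivial $t$-intersecting family contained in no copy of $\mathcal A$ or $\mathcal H$. Then $|\mathcal F|\le|\mathcal K|$, with equality only for copies of $\mathcal K$.*

*Proof.* Suppose $|\mathcal F|\ge|\mathcal K|$. By Theorem 2, $\mathcal F\subseteq\mathcal K(X,P,I)$ with $c=|I|\ge2$. This family has $M+\binom{n-k-c}{d-c}+ct$ members. If $c\ge3$, it falls short of $|\mathcal K|$ by at least
$$\binom{n-k-2}{d-2}-\binom{n-k-3}{d-3}-tn=\binom{n-k-3}{d-2}-tn\ge\binom{n-k-3}2-tn>0.$$
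Hence $c=2$ and $\mathcal F=\mathcal K(X,P,I)$. ∎

## References

1. R. Ahlswede and L. H. Khachatrian, The complete nontrivial-intersection theorem for systems of finite sets, *J. Combin. Theory Ser. A* 76 (1996), 121–138.
2. M. Cao, B. Lv and K. Wang, The structure of large non-trivial $t$-intersecting families of finite sets, *European J. Combin.* 97 (2021), 103373.
3. P. Frankl, The Erdős–Ko–Rado theorem is true for $n=ckt$, in *Combinatorics (Keszthely, 1976)*, Colloq. Math. Soc. János Bolyai 18, North-Holland, 1978, 365–375.
4. P. Frankl, On intersecting families of finite sets, *J. Combin. Theory Ser. A* 24 (1978), 146–161.
5. P. Frankl, The shifting technique in extremal set theory, in *Surveys in Combinatorics 1987*, London Math. Soc. Lecture Note Ser. 123, 81–110.
6. P. Frankl, Concise proofs concerning the size and structure of large intersecting $k$-graphs, *Acta Math. Hungar.* 177 (2025), 247–264.
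7. P. Frankl and J. Wang, Improved bounds concerning the maximum degree of intersecting hypergraphs, arXiv:2210.11172.
8. J. Han and Y. Kohayakawa, The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton–Milner family, *Proc. Amer. Math. Soc.* 145 (2017), 73–87.
9. A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, *Quart. J. Math. Oxford (2)* 18 (1967), 369–384.
10. G. O. H. Katona, A theorem of finite sets, in *Theory of Graphs (Tihany, 1966)*, Academic Press, 1968, 187–207.
11. P. Keevash and E. Long, Stability for vertex isoperimetry in the cube, *J. Combin. Theory Ser. B* 145 (2020), 113–144.
12. A. Kostochka and D. Mubayi, The structure of large intersecting families, *Proc. Amer. Math. Soc.* 145 (2017), 2311–2321.
13. J. B. Kruskal, The number of simplices in a complex, in *Mathematical Optimization Techniques*, Univ. of California Press, 1963, 251–278.
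14. A. Kupavskii, An almost complete $t$-intersection theorem for permutations, arXiv:2405.07843.
15. A. Kupavskii, Structure of non-trivial intersecting families, *Proc. Amer. Math. Soc.* 153 (2025), 2863–2873.
16. A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, *Adv. Math.* 445 (2024), 109653.
17. J. Wen and B. Lv, Structure of large $t$-intersecting families I: Stability for the Hilton–Milner–Frankl theorem, arXiv:2608.14197.
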